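# Tuning-free convergence to Nash equilibria in two-network zero-sum games over switching digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies zero-sum games between two networks whose common payoff is a sum of privately known concave-convex functions. Gharesifard and Cortés stated that a saddle-point dynamics solves such games on weight-balanced digraphs if the payoff is strictly concave-convex, smooth and liftable. We give a counterexample, and then an autonomous dynamics that converges with neither strictness nor smoothness. Our main result is an algorithm that converges to a Nash equilibrium of every Lipschitz concave-convex game, over directed topologies that may switch and need not be balanced. It has no parameter to tune and communicates once per iteration. The duality gap of its last iterate is $O(1/k)$ after $k$ rounds, and we show that this order is optimal. The analysis combines monotone operator theory with an energy estimate for anchored iterations driven by inexact averages.

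## 1 Introduction

In a two-network zero-sum game, each player is a team of agents and no agent knows the whole payoff. The agents must agree on an equilibrium strategy by exchanging messages with their neighbors. Directed links make this difficult. They introduce lags, and the gradient field of a concave-convex function can be a pure rotation, with no damping to absorb a lag. Our aim is a distributed algorithm that solves every such game at the optimal rate, without information about the size or connectivity of the networks.

*Literature review.* The problem is due to Gharesifard and Cortés (2013), henceforth [GC], whose arXiv numbering we follow. Their Theorem 4.1 treats undirected graphs and strictly concave-convex payoffs. Their Theorem 5.2 treats weight-balanced digraphs and also requires a Lipschitz gradient and a tuned gain. Both assume that the game can be lifted to the space of the agents' estimates.

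Lou et al. (2016) allow switching graphs and need no lifting. They use vanishing step sizes and require strictness or an equilibrium set with nonempty interior. On general unbalanced sequences, their step sizes depend on future graphs. Huang et al. (2021) obtain $O(\sqrt k)$ regret with doubly stochastic weights, and convergence of the iterates under strictness. Li et al. (2025) give accelerated flows for bilinear coupling on undirected graphs.

More is known for saddle-point problems on a single fixed undirected graph. Malitsky and Tam (2023) prove convergence with constant steps and no strictness. Atenas et al. (2026) replace known smoothness constants by a line search with a global reduction. Nguyen-Trung et al. (2026) obtain last-iterate rates $O(1/k)$, and $o(1/k)$ on each fixed instance, with tuned steps. For switching networks, Kovalev et al. (2022) treat strongly monotone problems. For digraphs, Rokade and Kalaimani (2020) combine splitting with dynamic consensus under strong convexity and smoothness. We know of no earlier $O(1/k)$ last-iterate guarantee for general concave-convex games on switching digraphs, even with tuning.

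*Statement of contributions.* Our first contribution concerns the setting of [GC]. We show that their Theorem 5.2 is false: for every value of the gain, their dynamics diverges on some strongly concave-convex quadratic game. We then give an autonomous dynamics that converges for all Lipschitz concave-convex payoffs, with a gain that depends only on the graphs.

Our second and main contribution is Theorem 5.1. It removes strictness, smoothness, weight balance, fixed topology and tuning together, and gives an $O(1/k)$ last-iterate rate. If the game can be lifted, the networks interact as in [GC]. If it cannot, each agent also keeps a private copy of the opposing strategy. We prove a matching lower bound.

Our third contribution removes the lifting hypothesis for smooth payoffs without such copies, at the price of tuning.

The main algorithm is built from known parts:

- Douglas–Rachford splitting (Lions and Mercier, 1979);
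- anchoring (Halpern, 1967), whose $O(1/k)$ rate with exact evaluations is in Lieder (2021) and Kim (2021);
- push-sum (Kempe et al., 2003; Nedić and Olshevsky, 2015);
- higher-order consensus tracking (Zhu and Martínez, 2010);
- AdaGrad gains (Duchi et al., 2011).

The new step is to show that an anchored iteration with such gains keeps its rate under errors driven by second differences of the iterates.

*Organization.* Section 2 collects preliminaries and Section 3 describes the game. Sections 4 and 5 treat fixed and switching topologies, respectively. Section 6 discusses what remains open. The Appendix proves the estimates behind the main theorem.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm, $|z|_E^2=\langle z,Ez\rangle$, and $\operatorname{Proj}_S$ for the projection onto a closed convex set $S$. Sequences are extended by zero to $k\le0$ unless stated otherwise. We set
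$$\Delta z_k=z_k-z_{k-1},\qquad \|z\|_K^2=\sum_{k\le K}|z_k|^2 .$$

### 2.1 Monotone operators

We use the following facts from Bauschke and Combettes (2017). A set-valued map $A$ is *monotone* if $\langle g-g',x-x'\rangle\ge0$ whenever $g\in A(x)$ and $g'\in A(x')$. It is *maximal* monotone if and only if, in addition, $I+A$ is onto. Adding a monotone affine map preserves maximality. A map $T$ is *firmly nonexpansive* if
$$\langle Ts-Ts',\,(s-Ts)-(s'-Ts')\rangle\ge0\quad\text{for all }s,s'.$$
Then $T$ and $I-T$ are 1-Lipschitz. The resolvent $(I+A)^{-1}$ of a maximal monotone $A$ is single-valued and firmly nonexpansive.

If $A$ is maximal monotone, the inclusion $\dot x\in-A(x)$ has a unique solution on $[0,\infty)$ from each point of the domain of $A$. This solution is Lipschitz and stays in the domain, and the distance between two solutions is nonincreasing (Brézis, 1973, Theorem 3.1).

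### 2.2 Graph theory

The Laplacian $L$ of a strongly connected weight-balanced digraph satisfies $L\mathbf 1=L^T\mathbf 1=0$, and $\langle u,Lu\rangle$ is positive definite on $\mathbf 1^\perp$.

A switching network is described by nonnegative matrices $W_1,W_2,\dots$ whose columns sum to one. An off-diagonal entry $(W_k)_{ij}$ is positive only if agent $i$ receives from agent $j$ in round $k$. The weights are *admissible*, with constants $a>0$ and $B\ge1$, if:

- all diagonal entries and all nonzero entries are at least $a$;
- the union of the digraphs of any $B$ consecutive matrices is strongly connected.

For example, each agent may split equally among itself and its current receivers. In the setting of [GC] one may take $W_k=I-L\operatorname{diag}(1/(1+L_{jj}))$.

## 3 Problem statement

Networks $\Sigma_1$ and $\Sigma_2$ have $n_1$ and $n_2$ agents, and $n=n_1+n_2$. They choose strategies $x_1\in X_1$ and $x_2\in X_2$ from nonempty compact convex sets. Agent $i$ of $\Sigma_\ell$ knows a Lipschitz function $f_\ell^i$ on $X_1\times X_2$, concave in $x_1$ and convex in $x_2$. The payoff
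$$U=\sum_{i=1}^{n_1}f_1^i=\sum_{j=1}^{n_2}f_2^j$$
is maximized by $\Sigma_1$ and minimized by $\Sigma_2$. Each agent also observes the estimates of at least one opposing agent, its neighbors in a fixed *engagement graph*.

By the minimax theorem, the game has a Nash equilibrium and a value $U^*$. The equilibria are the zeros of
$$\operatorname{gap}(x_1,x_2)=\Big(\max_{X_1}U(\cdot,x_2)-U^*\Big)+\Big(U^*-\min_{X_2}U(x_1,\cdot)\Big),\tag{3.1}$$
in which both terms are nonnegative.

### 3.1 Reformulation as a monotone inclusion

A *lift* is a Lipschitz concave-convex function $\tilde U$ on $\mathbf X=X_1^{r_1}\times X_2^{r_2}$ with $\tilde U(\mathbf 1\otimes x_1,\mathbf 1\otimes x_2)=U(x_1,x_2)$. We denote its Lipschitz constant by $G$. Two kinds are used.

A *shared lift* is the one assumed in [GC]. Here $r_\ell=n_\ell$, agent $i$ of $\Sigma_\ell$ owns the block $x_\ell^i$, and
$$\tilde U=\sum_i\tilde f_1^i(x_1^i,\mathbf x_2)=\sum_j\tilde f_2^j(\mathbf x_1,x_2^j).$$
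Each $\tilde f_\ell^i$ is concave-convex, depends on the opposing network only through engagement neighbors, and reduces to $f_\ell^i$ when the opposing estimates agree.

The *private lift* of $\Sigma_\ell$ is $\tilde U=\sum_if_\ell^i(x_1^i,x_2^i)$. Here $r_1=r_2=n_\ell$, and agent $i$ owns the block $(x_1^i,x_2^i)$. Each network computes an approximate equilibrium from its own private lift and plays its own half of it. By (3.1), the gap of the pair played is at most the sum of the two gaps.

**Remark 3.1 (Existence of lifts).** Private lifts always exist. Shared lifts do not, which answers the question in [GC, Remark 3.3]. Take two agents per network, engaged one to one, with $f_1^1=2x_1x_2$, $f_1^2=0$ and $f_2^1=f_2^2=x_1x_2$. The two sums are forced to be $2x_1^1x_2^1$ and $x_1^1x_2^1+x_1^2x_2^2$, and these differ. •

Fix a lift of either kind. Let $\Pi$ be the orthogonal projection that averages the blocks within each network, and let $\mathcal D$ be its range. Note that $\Pi\mathbf X\subset\mathbf X$. We identify $(x_1,x_2)$ with $(\mathbf 1\otimes x_1,\mathbf 1\otimes x_2)\in\mathcal D$. The symbols $L$ and $W_k$ now act on blocks, within each network.

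Define $g\in A(\mathbf x)$ to mean that $\mathbf x\in\mathbf X$ and
$$\tilde U(\mathbf x_1',\mathbf x_2)-\tilde U(\mathbf x_1,\mathbf x_2')\le\langle g,\mathbf x-\mathbf x'\rangle\quad\text{for all }\mathbf x'\in\mathbf X.\tag{3.2}$$
Thus $A$ collects the partial subgradients $(-\partial_{\mathbf x_1}\tilde U,\partial_{\mathbf x_2}\tilde U)$, constraints included. For both kinds of lift, each agent can evaluate its block of $A$ from its own function and observations. We call $\mathbf x\in\mathcal D$ a *solution* if $\Pi g=0$ for some $g\in A(\mathbf x)$.

**Lemma 3.2 (Properties of the lifted operator).**

(i) $A$ is maximal monotone with domain $\mathbf X$.

(ii) There are $\mathbf x^*\in\mathcal D$ and $g^*\in A(\mathbf x^*)$ with $\Pi g^*=0$ and $|g^*|\le2G$.

(iii) If $g\in A(\mathbf x)$, then $\operatorname{gap}(\Pi\mathbf x)\le(2G+|g|)\,|\mathbf x-\Pi\mathbf x|+\operatorname{diam}(\mathbf X)\,|\Pi g|$. In particular, solutions are Nash equilibria.

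*Proof.* Adding two instances of (3.2) gives monotonicity. Given $s$, a saddle point $\mathbf x$ of $\tilde U-\frac12|\mathbf x_1-s_1|^2+\frac12|\mathbf x_2-s_2|^2$ on $\mathbf X$ satisfies $s-\mathbf x\in A(\mathbf x)$. So $A$ is maximal. For $\mathbf x\in\mathbf X$, the function $\varphi(\mathbf x')=\tilde U(\mathbf x_1,\mathbf x_2')-\tilde U(\mathbf x_1',\mathbf x_2)$ extends to a $2G$-Lipschitz convex function on the whole space. Its subgradients at $\mathbf x$ belong to $A(\mathbf x)$. This proves (i).

For (ii), take $\mathbf x=\mathbf x^*$, a Nash equilibrium. It minimizes $\varphi$ on $\mathbf X\cap\mathcal D$. Hence some subgradient $\gamma$ at $\mathbf x^*$ satisfies $\langle\gamma,\Pi\mathbf x'-\mathbf x^*\rangle\ge0$ for all $\mathbf x'\in\mathbf X$. It follows that $\varphi(\mathbf x')\ge\langle\gamma-\Pi\gamma,\mathbf x'-\mathbf x^*\rangle$ on $\mathbf X$, and we take $g^*=\gamma-\Pi\gamma$.

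For (iii), let $\mathbf x'\in\mathbf X\cap\mathcal D$ in (3.2). Replacing $\mathbf x$ by $\Pi\mathbf x$ on the left costs at most $2G|\mathbf x-\Pi\mathbf x|$. The right side equals $\langle g,\mathbf x-\Pi\mathbf x\rangle+\langle\Pi g,\Pi\mathbf x-\mathbf x'\rangle$. Now maximize over $\mathbf x'$. ∎

## 4 Distributed convergence to Nash equilibria for fixed weight-balanced topologies

In this section both networks are fixed, strongly connected and weight-balanced. For a smooth shared lift, the dynamics of [GC] is
$$\dot{\mathbf x}=-\alpha L\mathbf x-Lz+\big(\nabla_{\mathbf x_1}\tilde U,\,-\nabla_{\mathbf x_2}\tilde U\big),\qquad\dot z=L\mathbf x.\tag{4.1}$$
Their Theorem 5.2 asserts convergence for all $\alpha$ above a threshold determined by the graphs and a Lipschitz constant of $\nabla\tilde U$. No such threshold exists.

**Proposition 4.1 (Divergence for every gain).** Let both networks be the directed 4-cycle with unit weights, engaged one to one. For all $\alpha,M>0$, there is a strongly concave-convex quadratic game, with a shared lift whose gradient is $M$-Lipschitz, for which (4.1) has solutions with $\mathbf x$ unbounded. They can start arbitrarily close to the equilibrium.

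*Proof.* Fix $0<\omega<M$ with $\tau=\alpha\omega<\sqrt2$. Let $c=(1,0,-1,0)$ and $X_1=X_2=[-1,1]$. For small $\kappa,\mu>0$, put
$$f_1^j=f_2^j=(\omega+\kappa c_j)x_1x_2-\tfrac\mu2(x_1^2-x_2^2),\qquad\tilde U=\sum_jf_1^j(x_1^j,x_2^j).$$
In the variables $\xi=\mathbf x_1+\mathrm i\,\mathbf x_2$ and $\zeta=z_1+\mathrm i\,z_2$, the system (4.1) is complex linear. For $\sigma\ne0$, the curve $e^{\sigma t}(\xi_0,L\xi_0/\sigma)$ solves it whenever $\xi_0$ lies in the kernel of
$$T(\sigma)=(\sigma+\mu+\mathrm i\omega)I+\alpha L+L^2/\sigma+\mathrm i\kappa\operatorname{diag}(c).$$
In the orthonormal Fourier basis, $L$ is diagonal with entries $0,\,1-\mathrm i,\,2,\,1+\mathrm i$. The entries of $\operatorname{diag}(c)$ that link the first mode to these four are $0,\frac12,0,\frac12$. For $\kappa=\mu=0$ we have $T(-\mathrm i\omega)=\operatorname{diag}(0,Z_1,Z_2,Z_3)$, where
$$\omega Z_1=(1-\mathrm i)\tau+2,\qquad\omega Z_2=2\tau+4\mathrm i,\qquad\omega Z_3=(1+\mathrm i)\tau-2 .$$
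These numbers are nonzero. Keep $\mu=0$, take the Schur complement onto the first mode, and apply the implicit function theorem. This gives a zero of $\det T$ at
$$\sigma=-\mathrm i\omega-\frac{\kappa^2}4\Big(\frac1{Z_1}+\frac1{Z_3}\Big)+O(\kappa^3).$$
Since
$$\operatorname{Re}\Big(\frac1{Z_1}+\frac1{Z_3}\Big)=\frac{\omega\tau(\tau^2-2)}{\tau^4+4}<0,$$
we have $\operatorname{Re}\sigma>0$ for small $\kappa>0$. By continuity of the roots of the monic polynomial $\sigma^4\det T(\sigma)$, this persists for small $\mu>0$. ∎

The proof in [GC] uses the equilibrium relation with $\nabla_{\mathbf x_1}\tilde U(\mathbf x_1^*,\mathbf x_2)$ in place of $\nabla_{\mathbf x_1}\tilde U(\mathbf x_1^*,\mathbf x_2^*)$, and likewise for $\Sigma_2$. This discards the coupling between the networks.

We replace (4.1) by
$$\begin{aligned}\dot{\mathbf x}&\in-A(\mathbf x)-\alpha L\mathbf x-z-(\mathbf x-w),&\dot w&=\mathbf x-w,\\ \dot z&=v,&\dot v&=L(\mathbf x-v).\end{aligned}\tag{4.2}$$
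Neighbors exchange only $\mathbf x$ and $v$. The variable $w$ is a known device for damping rotations (Holding and Lestas, 2021). The filter $v$ compensates for the asymmetry of $L$. Let $\lambda>0$ satisfy $\langle u,Lu\rangle\ge\lambda|u|^2$ on $\mathcal D^\perp$.

**Theorem 4.2 (Convergence on weight-balanced digraphs).** Let $\tilde U$ be a shared or private lift, and let $\alpha>(1+\lambda\|L\|)^2/(4\lambda^4)$. For every initial condition with $\mathbf x(0)\in\mathbf X$ and $z(0)=v(0)=0$, the system (4.2) has a unique solution, and $\mathbf x(t)$ converges to agreement on a Nash equilibrium.

*Proof.* The variables $z$ and $v$ stay in $\mathcal D^\perp$, where $L$ is invertible with $\|L^{-1}\|\le1/\lambda$. Put $\mathbf x^\perp=\mathbf x-\Pi\mathbf x$ and $\zeta=z+L^{-1}v$, so that $\dot\zeta=\mathbf x^\perp$. In the variables $Y=(\mathbf x,w,\zeta,v)$, the system reads $\dot Y\in-(A(\mathbf x),0,0,0)-SY$, where
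$$SY=\big(\alpha L\mathbf x+\zeta-L^{-1}v+\mathbf x-w,\ \ w-\mathbf x,\ \ -\mathbf x^\perp,\ \ L(v-\mathbf x)\big).$$
For some $\delta>0$, the choice of $\alpha$ gives
$$\begin{aligned}\langle Y,SY\rangle&\ge|\mathbf x-w|^2+\alpha\lambda|\mathbf x^\perp|^2+\lambda|v|^2-(\lambda^{-1}+\|L\|)\,|\mathbf x^\perp|\,|v|\\&\ge\delta\big(|\mathbf x-w|^2+|\mathbf x^\perp|^2+|v|^2\big).\end{aligned}$$
Hence the system is a maximal monotone flow and has a unique Lipschitz solution. Its equilibria are the points $(\mathbf x,\mathbf x,-g,0)$ with $\mathbf x\in\mathcal D$, $g\in A(\mathbf x)$ and $\Pi g=0$. One exists by Lemma 3.2(ii). For any equilibrium $Y^*$,
$$\tfrac{d}{dt}\tfrac12|Y-Y^*|^2\le-\delta\big(|\mathbf x-w|^2+|\mathbf x^\perp|^2+|v|^2\big)\quad\text{a.e.}$$
So $Y$ is bounded, and $\mathbf x-w$, $\mathbf x^\perp$ and $v$ tend to zero by Barbalat's lemma.

Let $Y^\infty$ be a limit point. The solution starting at $Y^\infty$ is a limit of time shifts of $Y$, so these three quantities vanish along it. Then $\dot w=\dot\zeta=0$ along it, and $Y^\infty$ is an equilibrium. Since $|Y-Y^\infty|$ is nonincreasing, $Y\to Y^\infty$. Lemma 3.2(iii) completes the proof. ∎

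## 5 Distributed convergence to Nash equilibria for switching topologies

We now allow arbitrary admissible weights in each network. Fix a lift and let $J=(I+A)^{-1}$. A *local solver* is any procedure that, given $s$ and a guess $\tilde y$, returns a point $y=\operatorname{Solve}(s,\tilde y)\in\mathbf X$ with
$$|y-J(s)|\le\tfrac14|\tilde y-J(s)|.\tag{5.1}$$
Here are three examples. None of them needs communication inside a network.

- **Subgradient flow.** Run $\dot y\in s-y-A(y)$ from $\operatorname{Proj}_{\mathbf X}\tilde y$ for time $\log4$. The distance to $J(s)$ contracts at rate $e^{-t}$. This works for every lift, and for a shared lift it uses the same subgradients and observations as [GC].
- **Proximal step.** For a private lift, each agent computes its own block of $J(s)$.
- **Gradient step.** If $A$ is a $\frac14$-Lipschitz field $F$ plus the normal cone of $\mathbf X$, take $y=\operatorname{Proj}_{\mathbf X}(s-F(\operatorname{Proj}_{\mathbf X}\tilde y))$. Smooth payoffs can be rescaled to this case when a smoothness bound is known.

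Each agent holds a scalar $\nu^i$, with $\nu_0^i=1$, and a gain $\varepsilon^i$, with $\varepsilon_0^i=1$. Let $E_k$ be the diagonal matrix that multiplies block $i$ by $\varepsilon_k^i$. From an arbitrary $s_1$, the algorithm computes, for $k\ge1$,
$$y_k=\operatorname{Solve}(s_k,\,2y_{k-1}-y_{k-2}),\qquad u_k=2y_k-s_k,\tag{5.2a}$$
$$\nu_k=W_k\nu_{k-1},\qquad b_k=W_kb_{k-1}+\Delta^2u_k,\qquad m_k=W_km_{k-1}+b_k,\tag{5.2b}$$
$$P_k=k\,(y_k-m_k/\nu_k),\qquad\varepsilon_k^i=\Big(1+\sum_{j\le k}|\Delta P_j^i|^2\Big)^{-1/2},\tag{5.2c}$$
$$s_{k+1}=\frac{s_1+k\,s_k-E_kP_k}{k+1}.\tag{5.2d}$$
The division is blockwise, and $m_k/\nu_k$ is the agents' estimate of $\Pi u_k$. The only communication within a network is the round in (5.2b), which carries two vectors and one scalar. The agents use the round number and their local weights. They use no identifiers and no bound on $n$, $B$ or $a$.

**Theorem 5.1 (Tuning-free convergence on switching digraphs).** Consider any game of Section 3, with admissible weights in both networks. Let the networks run (5.2), either on a shared lift or each on its private lift. Let $x_\ell(k)$ be the estimate of $x_\ell$ held in $y_k$ by any fixed agent of $\Sigma_\ell$. Then:

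(i) $(x_1(k),x_2(k))$ converges to a Nash equilibrium, which does not depend on the agents chosen;

(ii) for every $k\ge1$, we have $\operatorname{gap}(x_1(k),x_2(k))\le C_0/k$, and any two agents of the same network disagree by at most $C_0/k$;

(iii) all gains stay in $[1/C_0,1]$.

The constant $C_0$ depends only on $n$, $B$, $a$ and on upper bounds for $G$, $|s_1|$ and $\max_{\mathbf X}|\mathbf x|$. In particular, it is independent of the dimension.

*Proof.* By (3.1), it suffices to treat one lift. Consider the Douglas–Rachford residual
$$R(s)=J(s)-\Pi(2J(s)-s)=(I-\Pi)J(s)+\Pi(s-J(s)).\tag{5.3}$$
We have $s-R(s)=\Pi J(s)+(I-\Pi)(s-J(s))$. So the inner product that defines firm nonexpansiveness takes the same value for $R$ as for $J$, and $R$ is firmly nonexpansive. If $R(s)=0$, then $J(s)$ is a solution. Also, $s^*=\mathbf x^*+g^*$ from Lemma 3.2(ii) is a zero of $R$. Put $\Lambda=1+|s_1|+|s_1-s^*|$ and
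$$R_k=R(s_k),\quad Q_k=kR_k,\quad\eta_k=P_k-Q_k,\quad p_k=E_kP_k,\quad d_k=y_k-J(s_k).$$
In this notation, (5.2d) says
$$k(s_k-s_1)=-\sum_{j<k}p_j.\tag{5.4}$$
Proposition A.4 provides a constant $C$, depending only on $n,B,a$, such that for all $k$
$$|p_k|+k|d_k|+\|\eta\|_k+\|\Delta P\|_k\le C\Lambda^2.\tag{5.5}$$
Since $1/\varepsilon_k^i\le1+\|\Delta P\|_k$, this proves (iii). After enlarging $C$, it also gives
$$|P_k|+k|R_k|\le C\Lambda^4,\qquad|s_k-s^*|\le C\Lambda^2.\tag{5.6}$$

For (ii), let $\mathbf x=J(s_k)$ and $g=s_k-\mathbf x\in A(\mathbf x)$. By (5.3), $|\mathbf x-\Pi\mathbf x|^2+|\Pi g|^2=|R_k|^2$. Moreover, $|g|\le2G+|s_k-s^*|$. Lemma 3.2(iii) and (5.6) therefore bound $\operatorname{gap}(\Pi\mathbf x)$ by $C_0/k$. Finally, $|y_k-\Pi\mathbf x|\le|d_k|+|R_k|$, and the gap is Lipschitz with a constant depending only on $n$ and $G$. This proves (ii).

For (i), we adapt the usual argument for anchored iterations (Wittmann, 1992). The matrices $E_k$ decrease to a limit with $0\prec E\preceq I$. In this paragraph, use the inner product $\langle\cdot,E^{-1}\cdot\rangle$. For it, $T=I-ER$ is nonexpansive, and
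$$(k+1)s_{k+1}=k\,Ts_k+s_1+e_k,\qquad e_k=(E-E_k)P_k-E\eta_k .$$
By (5.5) and (5.6), $e_k\to0$. Let $\bar s$ be the projection of $s_1$ onto the closed convex set $\operatorname{Fix}T=R^{-1}(0)$. The inequality $|\phi+\psi|^2\le|\phi|^2+2\langle\psi,\phi+\psi\rangle$ gives
$$(k+1)|s_{k+1}-\bar s|^2\le k|s_k-\bar s|^2+2\langle s_1-\bar s+e_k,\ s_{k+1}-\bar s\rangle.$$
The sequence $s_k$ is bounded and its limit points are zeros of $R$. So the last inner product has nonpositive upper limit. Summing over $k$ and dividing by the number of terms shows that $s_k\to\bar s$. Hence $y_k\to J(\bar s)$, which is a solution. ∎

**Remark 5.2 (Other monotone problems).** The bounds (5.5) and (5.6) and the convergence proof use only that $A$ is maximal monotone and that a solution exists. With proximal steps, (5.2) therefore finds a zero of $\sum_iA_i$, for arbitrary private maximal monotone operators $A_i$, whenever one exists. The residual is $O(1/k)$. This covers unbounded domains and private constraints. •

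We next show that the order in (ii) is optimal. Call an algorithm *span-respecting* if it starts from zero and forms vectors in each strategy space only in two ways. An agent may take linear combinations of vectors it holds or receives. It may also apply projections, or the gradients, resolvents and subgradient flows of its own payoff. Local computation and exchanges along engagement edges are unlimited. Algorithm (5.2) with $s_1=0$ and any of the three solvers is span-respecting. The construction below is the standard chain argument; compare Ouyang and Xu (2021) and Scaman et al. (2017).

**Proposition 5.3 (Optimality of the rate).** For every $k$, there is a game on unit balls, with two agents per network and lifts whose Lipschitz constants are bounded independently of $k$, on which every span-respecting algorithm has gap at least $1/(k+2)$ after $k$ rounds.

*Proof.* Let $d=k+2$, and write the strategies as $\xi,\zeta\in\mathbb R^d$. Engage the agents one to one, and give agent $i$ of either network the function $f^i$, where
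$$f^1=\sum_{j=1}^d\xi_j\zeta_j-\frac{\xi_1}{\sqrt d},\qquad f^2=-\sum_{j=2}^d\xi_j\zeta_{j-1}.$$
Order the coordinates as $\xi_1,\zeta_1,\xi_2,\zeta_2,\dots$, and let $V_t$ be the span of the first $t$. The operations of $f^1$ preserve $V_t$ for even $t\ge2$, and those of $f^2$ preserve $V_t$ for odd $t$. By induction, after $k$ rounds all vectors lie in $V_{k+2}$. So every output has $\zeta_d=0$.

The entries of $\nabla_\xi U$ then sum to $-1/\sqrt d$. Hence $\max_\xi U(\xi,\zeta)=|\nabla_\xi U|\ge1/d$. On the other hand, $U(\xi,\mathbf 1/\sqrt d)=0$ for every $\xi$. The gap is therefore at least $1/d$. ∎

When no shared lift exists, Theorem 5.1 uses private copies of the opposing strategy. For smooth payoffs these can be avoided. Suppose that each $f_\ell^i$ has an $M$-Lipschitz gradient, and that the agents know $n$, $B$, $a$ and $M$. Arrange the blocks as for a shared lift, without assuming that one exists. For $\mathbf x\in\mathbf X\cap\mathcal D$, let $F(\mathbf x)$ stack the vectors $-\nabla_{x_1}f_1^i$ and $\nabla_{x_2}f_2^j$. An agent evaluates its block by observing any one engagement neighbor.

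Start from $y_1\in\mathbf X\cap\mathcal D$. At iteration $k$, feed $u_k=\sum_{j\le k}F(y_j)$ into (5.2b), using as $W_k$ the product of the next $nB$ weight matrices. Then spend $nB$ rounds taking coordinatewise maxima of the estimates $m_k/\nu_k$. This gives all agents of a network the same vector; call the result $\hat u_k\in\mathcal D$. Finally, set
$$y_{k+1}=\operatorname{Proj}_{\mathbf X\cap\mathcal D}(y_k-\varepsilon\Delta h_k),\qquad h_k=2\hat u_k-\hat u_{k-1}.\tag{5.7}$$
With exact averages, this is the forward-reflected-backward method of Malitsky and Tam (2020).

**Theorem 5.4 (Own gradients without a lift).** There is $c>0$, depending only on $n,B,a$, such that the following holds for $0<\varepsilon\le c/M$. The iterates (5.7) converge to a Nash equilibrium, and the mean of $y_2,\dots,y_{K+1}$ has gap $O(1/K)$.

*Proof.* Put $F_k=F(y_k)$, $\sigma_K^2=\sum_{k=1}^K|\Delta y_{k+1}|^2$, and
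$$Z_k=h_{k-1}-\Pi u_k=2(\hat u_{k-1}-\Pi u_{k-1})-(\hat u_{k-2}-\Pi u_{k-2})-\Pi\Delta F_k.$$
We have $|\hat u_k-\Pi u_k|\le\sqrt n\,|m_k/\nu_k-\Pi u_k|$ and $\Delta^2u=\Delta F$. So Lemma A.1 gives $\|Z\|_{K+1}\le C(|F_1|+M\sigma_K)$.

For $\mathbf x\in\mathbf X\cap\mathcal D$, let $V_k=\frac12|y_k-\mathbf x|^2+\varepsilon\langle Z_k,y_k-\mathbf x\rangle$, and note that $V_k\ge-\frac12\varepsilon^2|Z_k|^2$. Since $\Delta h_k=\Pi F_{k+1}+\Delta Z_{k+1}$, the projection inequality yields
$$V_{k+1}-V_k+\tfrac12|\Delta y_{k+1}|^2+\varepsilon\langle F_{k+1},y_{k+1}-\mathbf x\rangle\le\varepsilon\langle Z_k,\Delta y_{k+1}\rangle.\tag{5.8}$$
Sum this, with $\varepsilon CM\le1/8$. We obtain a constant $C'$, independent of $K$ and $\mathbf x$, with
$$\tfrac14\sigma_K^2+\varepsilon\sum_{k=2}^{K+1}\langle F_k,y_k-\mathbf x\rangle\le C'.$$
Writing $y_k=(x_1(k),x_2(k))$, concavity and convexity give
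$$\langle F_k,y_k-\mathbf x\rangle\ge U(x_1,x_2(k))-U(x_1(k),x_2).$$
Jensen's inequality then bounds the gap of the mean by $C'/(\varepsilon K)$.

Taking $\mathbf x$ to be an equilibrium shows that $\Delta y$ and $Z$ are square summable. Every limit point $\mathbf x$ of $y_k$ thus satisfies $\mathbf x=\operatorname{Proj}_{\mathbf X\cap\mathcal D}(\mathbf x-\varepsilon\Pi F(\mathbf x))$, so it is an equilibrium. For this $\mathbf x$, (5.8) shows that $V_k$ converges. Hence $|y_k-\mathbf x|$ converges, and its limit is zero. ∎

## 6 Conclusions and future work

Every Lipschitz concave-convex two-network game can be solved over switching, unbalanced digraphs, without tuning and with the optimal $O(1/k)$ last-iterate rate. Three limits of this result should be noted.

- The rate counts communication rounds. For nonsmooth payoffs, each round includes a proximal step or a subgradient flow of fixed duration.
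- The order in $k$ is optimal, but our constant grows very quickly with $n$ and $B$. We make no claim that it is sharp.
- If no shared lift exists and agents may use only gradients in their own variable, we prove less. Theorem 5.4 needs smoothness and tuning, and its rate is for the running mean. Whether the full conclusion of Theorem 5.1 holds under that restriction remains open.

## A Appendix

Throughout, $C$ denotes constants that depend only on $n,B,a$. Write $z\lesssim\chi$ if there are $C$ and $\rho\in(0,1)$, depending only on $n,B,a$, such that
$$|z_k|\le C\sum_{j\le k}\rho^{k-j}|\chi_j|\quad\text{for all }k.$$
This relation is transitive, and $\Delta z\lesssim z$. It implies $(kz_k)\lesssim(k\chi_k)$, because $k\le j(k-j+1)$ for $1\le j\le k$. It also implies $\|z\|_K\le C\|\chi\|_K$ and $|z_K|\le C\max_{k\le K}|\chi_k|$.

**Lemma A.1 (Tracking error).** For any input $u$, the recursion (5.2b) satisfies $m/\nu-\Pi u\lesssim\Delta^2u$.

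*Proof.* Argue in one network and one coordinate at a time. Let $t=nB$. In each window of $B$ rounds, the set of agents reached from a given agent grows unless it is already everything. So a product of $t$ consecutive weight matrices has all entries at least $a^t$. It follows that $a^t\le\nu_k^i\le n$. It also follows that such a product contracts the $\ell^1$ norm of zero-sum vectors by the factor $1-a^t$.

Let $N_k=\operatorname{diag}(\nu_k)$, $\tilde b_k=b_k-N_k\Pi\Delta u_k$ and $\tilde m_k=m_k-N_k\Pi u_k$. Since $W_kN_{k-1}\Pi=N_k\Pi$,
$$\tilde b_k=W_k\tilde b_{k-1}+(I-N_k\Pi)\Delta^2u_k,\qquad\tilde m_k=W_k\tilde m_{k-1}+\tilde b_k.$$
Both recursions start at zero and have zero-sum inputs. Hence $\tilde m\lesssim\tilde b\lesssim\Delta^2u$. Finally, $m_k/\nu_k-\Pi u_k=\tilde m_k/\nu_k$. ∎

From here on we use the notation of the proof of Theorem 5.1, and set $\pi_K=\max_{k\le K}|p_k|$. We also use the following identity, valid for any two sequences and checked by telescoping:
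$$\sum_{k\le K}\langle\Delta(k\phi_k),\Delta(k\psi_k)\rangle=K\langle\phi_K,\psi_K\rangle+\sum_{k\le K}k(k-1)\langle\Delta\phi_k,\Delta\psi_k\rangle.\tag{A.1}$$

**Lemma A.2 (Error bounds).** For all $K\ge1$,
$$\|\eta\|_K\le C\big(\Lambda+\|\Delta Q\|_K+\|\Delta p\|_K\big),\tag{A.2}$$
$$|\eta_K|+K|d_K|+|\Delta P_K|\le C(\Lambda+\pi_{K-1}).\tag{A.3}$$

*Proof.* Let $J_k=J(s_k)$ and $\chi_k=|\Delta^2s_k|+|\Delta R_k|$. By (5.3), $J_k=\Pi s_k+(I-2\Pi)R_k$, so $\Delta^2J\lesssim\chi$. By (5.1),
$$|d_k|\le\tfrac14\,|2d_{k-1}-d_{k-2}-\Delta^2J_k|.$$
Induction with $\rho=0.9$ gives $d\lesssim\Delta^2J\lesssim\chi$. As $u=2J+2d-s$, we also have $\Delta^2u\lesssim\chi$. Moreover,
$$\eta_k/k=(I-2\Pi)d_k-(m_k/\nu_k-\Pi u_k).$$
Lemma A.1 now shows that
$$\eta\lesssim(k\chi_k),\qquad(kd_k)\lesssim(k\chi_k).\tag{A.4}$$
It remains to bound $k\chi_k$. For $k=1$ we have $\chi_1=|s_1|+|R_1|\le\Lambda$. For $k\ge2$, (5.4) gives
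$$k\Delta s_k=-p_{k-1}-(s_{k-1}-s_1),\qquad k\Delta s_k-(k-2)\Delta s_{k-1}=-\Delta p_{k-1}.\tag{A.5}$$

The second relation implies $k|\Delta s_k|\le\sum_{j<k}|\Delta p_j|$ for $k\ge2$. By Hardy's inequality, $\sum_{k=2}^K|\Delta s_k|^2\le4\|\Delta p\|_K^2$. The same relation reads $k\Delta^2s_k=-\Delta p_{k-1}-2\Delta s_{k-1}$, so
$$\|(k\Delta^2s_k)\|_K\le3\Lambda+5\|\Delta p\|_K.$$
Also, (A.1) with $\phi=\psi=R$ gives $\|(k\Delta R_k)\|_K^2\le\Lambda^2+2\|\Delta Q\|_K^2$. With (A.4), this proves (A.2).

By (5.4), $|s_k-s_1|\le\pi_{k-1}$. The first relation in (A.5) then gives $k|\Delta R_k|\le k|\Delta s_k|\le2\pi_{k-1}$ for $k\ge2$. So $k\chi_k\le C(\Lambda+\pi_{k-1})$, and (A.4) bounds $\eta_K$ and $Kd_K$. Finally, $\Delta P_k=R_k+(k-1)\Delta R_k+\Delta\eta_k$ and $|R_k|\le|s_k-s^*|\le\Lambda+\pi_{k-1}$. This proves (A.3). ∎

Define the nonnegative sums
$$\Gamma_K=\sum_{k=1}^K|P_k|^2_{E_{k-1}-E_k},\qquad H_K=\sum_{k=1}^K|\Delta P_k|^2_{E_{k-1}}.$$

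**Lemma A.3 (Energy inequality).** For all $K\ge1$,
$$\begin{aligned}\|\Delta Q\|_K^2+\tfrac12\Gamma_K+\tfrac14|P_K|_{E_K}^2\le{}&\tfrac12H_K+(\Lambda+\|\Delta p\|_K)\|\eta\|_K\\&+2|\eta_K|^2+2\Lambda^2(1+\|\Delta P\|_K).\end{aligned}$$

*Proof.* Apply (A.1) to $\phi_k=s_k-s_1-R_k$ and $\psi_k=R_k$. By (5.4), $\Delta(k\phi_k)=-p_{k-1}-\Delta Q_k$. Firm nonexpansiveness of $R$ gives $\langle\Delta\phi_k,\Delta\psi_k\rangle\ge0$ for $k\ge2$, and also $\langle\phi_K,\psi_K\rangle\ge\langle s^*-s_1,R_K\rangle$. Therefore
$$\|\Delta Q\|_K^2+\sum_{k\le K}\langle p_{k-1},\Delta Q_k\rangle\le\Lambda|Q_K|\le\Lambda|P_K|+\Lambda\|\eta\|_K.$$
Write $Q=P-\eta$. Polarization and summation by parts give
$$\sum_{k\le K}\langle p_{k-1},\Delta P_k\rangle=\tfrac12\big(|P_K|_{E_K}^2+\Gamma_K-H_K\big),$$
$$\sum_{k\le K}\langle p_{k-1},\Delta\eta_k\rangle=\langle p_K,\eta_K\rangle-\sum_{k\le K}\langle\Delta p_k,\eta_k\rangle.$$
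Since $(1+\|\Delta P\|_K)^{-1}I\preceq E_K\preceq I$, we have
$$\langle p_K,\eta_K\rangle\le\tfrac18|P_K|_{E_K}^2+2|\eta_K|^2,\qquad\Lambda|P_K|\le\tfrac18|P_K|_{E_K}^2+2\Lambda^2(1+\|\Delta P\|_K).$$
Combining these relations proves the claim. ∎

**Proposition A.4 (Uniform bounds).** Inequality (5.5) holds for all $k$.

*Proof.* The gain rule gives $\varepsilon_k^i|\Delta P_k^i|\le1$. Since the gains are nonincreasing,
$$|p_k|\le|p_{k-1}|+\sqrt n.\tag{A.6}$$
Fix $\theta\in(0,1)$, to be chosen below. Call $k$ a *jump* if some gain drops by more than $\theta$ at step $k$. There are at most $n/\theta$ jumps. Put
$$\beta_K=\Lambda^4+\sum_{\text{jumps }k\le K}\pi_{k-1}^2 .$$
Constants $C_\theta$ may also depend on $\theta$.

*Step 1: closing the energy inequality.* We omit the subscript $K$ from sums and norms. By (A.3) and (A.6), the jumps contribute at most $C_\theta\beta$ to each of $H$ and $\|\Delta p\|^2$. At all other steps, $E_{k-1}\preceq E_k+\theta I$. For $c_k\ge0$ one has $\sum_kc_k(1+\sum_{j\le k}c_j)^{-1/2}\le2(\sum_kc_k)^{1/2}$. Applied to each agent, this gives $\sum_k|\Delta P_k|_{E_k}^2\le2\sqrt n\,\|\Delta P\|$. Hence
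$$H\le2\theta\|\Delta P\|^2+C_\theta\beta.$$
The identity $\Delta p_k=E_{k-1}\Delta P_k-(E_{k-1}-E_k)P_k$ gives
$$\|\Delta p\|^2\le2H+2\theta\Gamma+C_\theta\beta.$$
Let $\mathcal Y=\|\Delta Q\|^2+\Gamma$. Combine these two bounds with (A.2) and $\|\Delta P\|\le\|\Delta Q\|+2\|\eta\|$. For small $\theta$, we get
$$\|\Delta P\|^2+\|\eta\|^2\le C\mathcal Y+C_\theta\beta,\qquad H+\|\Delta p\|^2\le C\theta\mathcal Y+C_\theta\beta,$$
with $C$ independent of $\theta$. Insert these into Lemma A.3, using
$$(\Lambda+\|\Delta p\|)\|\eta\|\le\theta^{-1/2}(\Lambda^2+\|\Delta p\|^2)+\theta^{1/2}\|\eta\|^2$$
and $2\Lambda^2(1+\|\Delta P\|)\le\theta\|\Delta P\|^2+C_\theta\Lambda^4$. The result is
$$\tfrac12\mathcal Y+\tfrac14|P_K|^2_{E_K}\le C\sqrt\theta\,\mathcal Y+C_\theta\beta+2|\eta_K|^2.$$
Now fix $\theta$, depending only on $n,B,a$, so that also $C\sqrt\theta\le\frac14$. Since $|p_K|^2\le|P_K|_{E_K}^2$, there is a constant $C_1\ge2$ such that for all $K$
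$$|p_K|^2+\|\Delta P\|_K^2+\|\eta\|_K^2\le C_1\big(\beta_K+|\eta_K|^2\big).\tag{A.7}$$

*Step 2: removing the boundary term.* Let $q=1-1/C_1$. Since $|\eta_K|^2=\|\eta\|_K^2-\|\eta\|_{K-1}^2$, (A.7) gives $\|\eta\|_{K-1}^2\le q\|\eta\|_K^2+\beta_K$. As $\beta$ is nondecreasing, iteration yields
$$\|\eta\|_{K-t}^2\le q^t\|\eta\|_K^2+C_1\beta_K\qquad(0\le t<K).$$
By (A.7) and (A.3), $\|\eta\|_K^2\le C(\beta_K+\pi_K^2)$. Applying (A.7) at time $K-t$ therefore gives
$$|p_{K-t}|^2\le C\beta_K+Cq^t\pi_K^2.$$
Fix $t$ with $Cq^t\le\frac14$, and consider a time $K$ at which $|p_K|=\pi_K$. If $K>t$, then (A.6) gives
$$\pi_K\le|p_{K-t}|+t\sqrt n\le\tfrac12\pi_K+C\sqrt{\beta_K}.$$
If $K\le t$, it gives $\pi_K\le t\sqrt n$. In both cases $\pi_K^2\le C\beta_K$. Since $\beta$ is nondecreasing, this holds for every $K$.

*Step 3: counting the jumps.* The sequence $\beta$ starts at $\Lambda^4$ and is constant between jumps. At a jump, $\beta_k=\beta_{k-1}+\pi_{k-1}^2\le(1+C)\beta_{k-1}$. Hence $\beta_K\le(1+C)^{n/\theta}\Lambda^4$, and so $\pi_K\le C\Lambda^2$ for all $K$. Now (A.3) bounds $K|d_K|$ and $|\eta_K|$ by $C\Lambda^2$. Then (A.7) does the same for $\|\Delta P\|_K$ and $\|\eta\|_K$. ∎
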